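\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\title[Hausdorff dimension across dynamical spectra: a short proof]
{A short proof of the continuity of Hausdorff dimension across Lagrange and Markov spectra of geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\Lambda$ be a horseshoe of Hausdorff dimension less than two for the geodesic flow of a negatively curved surface, and let $L$ and $M$ be the Lagrange and Markov spectra of a smooth function $f$ over $\Lambda$. Cerqueira, Moreira and Roma\~na proved that, for a generic metric and a dense set of functions, $L\cap(-\infty,t)$ and $M\cap(-\infty,t)$ have the same Hausdorff dimension, and that this dimension is continuous in $t$.

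We give a short proof based on Poincar\'e recurrence and an energy estimate. It applies to every metric, and to almost every function in a finite-dimensional family of perturbations of any given one.
\end{abstract}

\maketitle

\section{Introduction}

Moreira \cite{Mo1} proved that the parts of the classical Lagrange and Markov spectra below $t$ have the same Hausdorff dimension, which varies continuously with $t$. This was extended to generic conservative horseshoes on surfaces by Cerqueira, Matheus and Moreira \cite{CMM} and by Lima, Moreira and Villamil \cite{LMV}, and to geodesic flows by Cerqueira, Moreira and Roma\~na \cite{CMR}. The purpose of this note is to give a simpler proof of the theorem of \cite{CMR}.

\subsection{Dynamical Markov and Lagrange spectra}

Let $\phi=(\phi^\tau)_{\tau\in\R}$ be a flow, $\Lambda$ a compact invariant set and $f$ a continuous real function. The Markov and Lagrange values of a point $x\in\Lambda$ are
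$$m(x)=\sup_{\tau\in\R}f(\phi^\tau x)\quad\text{and}\quad \ell(x)=\limsup_{\tau\to+\infty}f(\phi^\tau x).$$
The sets $M_{\phi,\Lambda,f}=m(\Lambda)$ and $L_{\phi,\Lambda,f}=\ell(\Lambda)$ are the \emph{Markov} and \emph{Lagrange spectra}.

\begin{remark}\label{r.LM}
One has $L_{\phi,\Lambda,f}\subset M_{\phi,\Lambda,f}$. Indeed, $\ell(x)=m(y)$ if $y$ maximizes $f$ on the $\omega$-limit set of $x$.
\end{remark}

\subsection{Statement of the main result}

Let $g_0$ be a complete $C^r$ metric, $r\geq4$, of pinched negative curvature on a surface $N$. Suppose that its geodesic flow has a horseshoe $\Lambda_0$ with $\dim\Lambda_0<2$, where $\dim$ denotes Hausdorff dimension. For $g$ in a small $C^r$ neighborhood $\cU$ of $g_0$, we write $\phi_g$ for the geodesic flow on the unit tangent bundle $S_gN$, and $\Lambda$ for the continuation of $\Lambda_0$. We identify $S_gN$ with the smooth bundle of tangent rays, on which $\phi_g$ is a $C^3$ flow.

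\begin{theorem}\label{t.A}
Let $\cU$ be small enough. For every $g\in\cU$ and $2\leq s\leq\infty$, there is a dense set of functions $f\in C^s(S_gN,\R)$ such that
$$\dim\big(L_{\phi_g,\Lambda,f}\cap(-\infty,t)\big)=\dim\big(M_{\phi_g,\Lambda,f}\cap(-\infty,t)\big)\quad\text{for all }t\in\R,$$
and this number depends continuously on $t$.
\end{theorem}

The main theorem of \cite{CMR} is this statement for $s\geq4$ and for $g$ in a residual subset of $\cU$.

The proof in \cite{CMR} has three substantial steps. First, the maximum of $f$ between two returns to a cross section is made $C^1$ off some curves, and these curves are avoided by passing to subhorseshoes. Second, a complete subshift lying strictly below the level $t$ is extracted by the counting arguments of \cite{CMM}. Third, the dimension of a part of the spectrum is computed with Moreira's dimension formula \cite{Mo2}, whose hypotheses are checked for generic $g$ by means of \cite{MY} and \cite{KT}.

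We use none of these steps. The first is unnecessary if one asks that $f$ have no critical point on $\Lambda$ along the weak stable and weak unstable leaves. The second is replaced by Poincar\'e recurrence for an ergodic measure. The third is replaced by an energy estimate in which $f$ varies and $g$ stays fixed. We rely only on the basic geometry of horseshoes and on textbook ergodic theory and potential theory.

Several ideas are borrowed. The flanked points of \S\ref{ss.lower} are a version of the good positions of \cite{Mo1,CMM}, and condition (H1) below is a flow analogue of the transversality condition of \cite{CMM}. Producing Lagrange values by inserting a marked word in a complete shift comes from \cite{Mo1,MR1,CMM}. Building horseshoes from returns to a set of positive measure is Katok's method \cite{Kat}. Lemma \ref{l.H2} adapts Kaufman's proof \cite{Kau} of Marstrand's projection theorem, in the way this is done for typical smooth maps in \cite{SY,HK} and for nonlinear families in \cite{PS}.

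\section{Proof of the main result}

We bound the dimensions of the spectra from above and from below by the same quantity, defined in terms of entropy and Lyapunov exponents.

\subsection{Reduction to a Poincar\'e map}\label{ss.reduction}

We begin with standard background. There is a finite disjoint union $\Theta$ of compact smooth discs, transverse to the flow, such that every orbit in $\Lambda$ meets $\Theta$ and $K=\Lambda\cap\Theta$ misses $\partial\Theta$ (see \cite{Bo} and \cite[\S3.1]{MR2}). Near $K$, the first return map $\cR$ is a $C^3$ area-preserving diffeomorphism, and $K$ is a horseshoe for it. Locally, $\Lambda$ is the product of a piece of $K$ and an interval, so $\dim K=\dim\Lambda-1$. The dimension of a surface horseshoe is continuous under perturbation \cite{MM}. We may therefore choose $\cU$ so that
$$\dim K<1\quad\text{for all }g\in\cU.$$
From now on $g\in\cU$ is fixed, and $\phi=\phi_g$.

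Let $E^s,E^u$ be the stable and unstable directions of $\cR$. Fix an adapted metric, with distance $d$, and a Markov partition of $K$ into small disjoint rectangles. This identifies $K$ with the set of admissible sequences $x=(x_i)_{i\in\Z}$ of a Markov shift, and $\cR$ with the shift map. We write $x_{[i,j]}$ for the word $x_i\dots x_j$. The sets
\begin{align*}
W^u(x)&=\{y\in K: y_i=x_i\text{ for } i\leq0\},\\
W^s(x)&=\{y\in K: y_i=x_i\text{ for } i\geq0\}
\end{align*}
lie in short unstable and stable arcs, which are contracted by $\cR^{-1}$ and $\cR$ respectively. For an admissible word $w$ of length $n$, put
$$[w]=\{x\in K:x_{[0,n-1]}=w\},\qquad \rho(w)=\max_{x\in[w]}\|D\cR^n(x)|_{E^u}\|^{-1}.$$
Then $\rho(w)\leq\theta^n$ for a constant $\theta<1$. We set $\rho=0$ on infinite words. The notation $a\asymp b$ means that $C^{-1}b\leq a\leq Cb$ for a constant $C$ depending only on the objects fixed so far. We use three standard facts; see \cite[Chapter 4 and Appendix 1]{PT}.

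\begin{itemize}
\item[(a)] If $w$ has length $n$ and $x\in[w]$, then
$$\rho(w)\asymp\|D\cR^n(x)|_{E^u}\|^{-1}\asymp\|D\cR^n(x)|_{E^s}\|.$$
Hence there is $0<\kappa\leq1$ such that, whenever $ww'$ is admissible,
$$\kappa\rho(w)\rho(w')\leq\rho(ww')\leq\rho(w)\rho(w').$$
\item[(b)] If $x_0=y_0$ and $[-i,j]\ni0$ is the largest interval on which $x$ and $y$ agree, then
$$d(x,y)\asymp\rho(x_{[-i,0]})+\rho(x_{[0,j]}).$$
\item[(c)] The directions $E^s(x)$ and $E^u(x)$ are Lipschitz functions of $x\in K$.
\end{itemize}

Here (a) is bounded distortion together with preservation of area. For (b), join $x$ to $y$ by an unstable arc followed by a stable arc. These arcs are uniformly transverse, and $\cR^j$ and $\cR^{-i}$ respectively stretch them to length $\asymp1$ with bounded distortion. It follows from (a) and (b) that, for $n\geq0$,
\begin{equation}\label{e.contract}
\begin{aligned}
d(\cR^{-n}x,\cR^{-n}y)&\asymp\rho(x_{[-n,0]})\,d(x,y)&&\text{if }y\in W^u(x),\\
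d(\cR^{n}x,\cR^{n}y)&\asymp\rho(x_{[0,n]})\,d(x,y)&&\text{if }y\in W^s(x).
\end{aligned}
\end{equation}

Let $T$ be the largest return time on $K$. Given $f\in C^2(S_gN,\R)$, define
$$F(x)=\max_{0\leq\tau\leq T}f(\phi^\tau x),\qquad x\in K.$$
This function is Lipschitz, and we need no further regularity. For $x\in K$ we have
$$m(x)=\sup_{n\in\Z}F(\cR^nx),\qquad \ell(x)=\limsup_{n\to+\infty}F(\cR^nx),$$
and the two spectra are $M=m(K)$ and $L=\ell(K)$. The set $K_t=\{x\in K:m(x)\leq t\}$ is compact and invariant. For an ergodic $\cR$-invariant probability measure $\mu$, let $h(\mu)$ be its entropy and let
$$\chi(\mu)=\int\log\|D\cR|_{E^u}\|\,d\mu\geq\log(1/\theta).$$
We define
$$D(t)=\sup\{h(\mu)/\chi(\mu):\mu\text{ ergodic, }\mu(K_t)=1\},$$
with $D(t)=0$ if $K_t$ is empty.

Finally, fix a compactly supported $C^\infty$ map $\psi:S_gN\to\R^k$ whose derivative is injective at every point of $\Lambda$. Such a map is obtained by cutting off finitely many charts. We will prove the following more precise form of Theorem \ref{t.A}.

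\begin{theorem}\label{t.B}
Let $f_0\in C^2(S_gN,\R)$ and $f_\lambda=f_0+\langle\lambda,\psi\rangle$. For Lebesgue almost every $\lambda\in\R^k$, the spectra of $f=f_\lambda$ satisfy
$$\dim(L\cap(-\infty,t))=\dim(M\cap(-\infty,t))=2D(t)\quad\text{for all }t\in\R,$$
and $D$ is continuous.
\end{theorem}

\subsection{The upper bound}

This half of the argument holds for every $f\in C^2(S_gN,\R)$ (compare \cite[Proposition 2.6]{CMM}).

\begin{proposition}\label{p.upper}
For every $t\in\R$, one has $\displaystyle\lim_{t'\downarrow t}\dim(M\cap(-\infty,t'))\leq2D(t)$.
\end{proposition}

\begin{proof}
Let $\alpha>D(t)$, and let $Z_n(t)$ be the sum of $\rho(w)^\alpha$ over the words $w$ of length $n$ occurring in $K_t$. If $K_t\neq\emptyset$, then (a) and the variational principle for pressure \cite[Chapter 9]{W} give
$$\lim_{n\to\infty}\frac1n\log Z_n(t)=\sup_{\mu}\big(h(\mu)-\alpha\chi(\mu)\big)<0,$$
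where $\mu$ runs over the ergodic measures on $K_t$. So, in all cases, $Z_n(t)<1$ for some $n$. Since $K_t=\bigcap_{t'>t}K_{t'}$, compactness gives $t'>t$ such that $K_{t'}$ and $K_t$ have the same words of length $n$. Thus $Z_n(t')<1$, and submultiplicativity yields $\sum_jZ_j(t')<\infty$.

Consequently, only $O(\delta^{-\alpha})$ words $w$ of $K_{t'}$ have $\rho(w)\asymp\delta$. Specifying such words $x_{[-i,0]}$ and $x_{[0,j]}$ and using (b), we cover $K_{t'}$ by $O(\delta^{-2\alpha})$ sets of diameter $O(\delta)$. Hence $\dim K_{t'}\leq2\alpha$.

Now $m(x)$ is the maximum of $F$ on the closure of the orbit of $x$, so $M\cap(-\infty,t')\subset F(K_{t'})$. As $F$ is Lipschitz, this set has dimension at most $2\alpha$.
\end{proof}

\subsection{Description of the typical functions}

The \emph{weak unstable plane} at a point $\phi^\tau x$, $x\in K$, is spanned by $D\phi^\tau(E^u(x))$ and the flow direction. The \emph{weak stable plane} is defined in the same way.

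Given a finite set $\cB$ of words and a word $b_0$, let $A(\cB,b_0)$ be the set of concatenations
$$\dots b_{-2}b_{-1}b_0b_1b_2\dots\qquad(b_i\in\cB\text{ for }i\neq0)$$
in which $b_0$ starts at position $0$. If all these sequences are admissible, we call $A(\cB,b_0)$ a \emph{test set}. Test sets are compact subsets of $K$. There are countably many of them, and they do not depend on $f$.

\begin{definition}
Let $\cH$ be the set of $f\in C^2(S_gN,\R)$ with the following two properties.
\begin{itemize}
\item[(H1)] At each point of $\Lambda$, $df$ is nonzero on the weak unstable plane and nonzero on the weak stable plane.
\item[(H2)] Let $A$ be a test set. If $E\subset\R$ contains, for each $x\in A$, a critical value of $\tau\mapsto f(\phi^\tau x)$, then $\dim E\geq\dim A$.
\end{itemize}
\end{definition}

The next two lemmas show that $f_\lambda\in\cH$ for almost every $\lambda$.

\begin{lemma}\label{l.H1}
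For almost every $\lambda$, the function $f_\lambda$ satisfies {\rm(H1)}.
\end{lemma}

\begin{proof}
By (c), the weak unstable plane at $\phi^\tau x$ has a basis $e_1,e_2$ which is locally Lipschitz in $(x,\tau)\in K\times[0,T]$. The equations $df_\lambda(e_1)=df_\lambda(e_2)=0$ form an affine system in $\lambda$ with locally Lipschitz coefficients. It has rank two, because $d\psi$ is injective. Locally in $(x,\tau)$, we can thus solve for two coordinates of $\lambda$ in terms of $(x,\tau)$ and the other $k-2$ coordinates. So the parameters for which the system holds at some $(x,\tau)$ are covered by countably many Lipschitz images of subsets of $K\times[0,T]\times\R^{k-2}$. This product has dimension $\dim K+k-1<k$, so these parameters form a null set. The weak stable plane is treated in the same way.
\end{proof}

The $\alpha$-energy of a measure $\nu$ is $\iint d(x,y)^{-\alpha}\,d\nu(x)\,d\nu(y)$. Recall that a compact set of dimension greater than $\alpha$ carries a probability measure of finite $\alpha$-energy, and that a finite measure of finite $\alpha$-energy vanishes on all sets of dimension less than $\alpha$ \cite[Chapter 8]{Ma}.

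\begin{lemma}\label{l.H2}
For almost every $\lambda$, the function $f_\lambda$ satisfies {\rm(H2)}.
\end{lemma}

\begin{proof}
By countability, we may fix a test set $A$ and a rational number $0<\alpha<\dim A$, and prove only that $\dim E\geq\alpha$. Note that $\alpha<1$. Take a probability measure $\nu$ on $A$ of finite $\alpha$-energy, and put $G(\lambda,x,\tau)=f_\lambda(\phi^\tau x)$.

\emph{Degenerate critical points.} Fix $x\in A$. The curve $\gamma(\tau)=\psi(\phi^\tau x)$ has nonzero velocity, so $\R$ is covered by countably many intervals on each of which some coordinate $\gamma_i'$ does not vanish. On such an interval,
$$\partial_\tau G=\gamma_i'(\tau)\,(\lambda_i-q(\tau)),$$
where $q$ is a $C^1$ function which does not involve $\lambda_i$. A degenerate critical point in this interval forces $\lambda_i$ to be a critical value of $q$. By the theorems of Sard and Fubini, for almost every $\lambda$ the function $G(\lambda,x,\cdot)$ has no degenerate critical point for $\nu$-almost every $x$.

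\emph{Nondegenerate critical points.} Suppose that $\partial_\tau G=0\neq\partial_\tau^2G$ at $(\lambda_0,x_0,\tau_0)$, with $x_0\in A$. The nearby zeros of $\partial_\tau G$ form the graph of a $C^1$ function $\tau(\lambda,x)$ on $B\times V$, where $B$ is a ball around $\lambda_0$ and $V\subset\Theta$ is a coordinate disc around $x_0$. The critical value $H(\lambda,x)=G(\lambda,x,\tau(\lambda,x))$ satisfies
$$\nabla_\lambda H(\lambda,x)=\psi(\phi^{\tau(\lambda,x)}x)=:\Psi(\lambda,x).$$
The map $\Psi$ is $C^1$. Its derivative $Q=D_x\Psi(\lambda_0,x_0)$ is injective, because $\Theta$ is transverse to the flow and $d\psi$ is injective on $\Lambda$. Shrinking $B$ and $V$, we get
$$|\Psi(\lambda,x)-\Psi(\lambda,y)-Q(x-y)|\leq\tfrac12|Q(x-y)|\qquad(\lambda\in B,\ x,y\in V).$$
So, for $x\neq y$, the function $\lambda\mapsto H(\lambda,x)-H(\lambda,y)$ has derivative at least $\frac12|Q(x-y)|$ in the direction of $Q(x-y)$, throughout $B$. Integrating along lines in this direction and using $\alpha<1$, we obtain
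$$\int_B|H(\lambda,x)-H(\lambda,y)|^{-\alpha}\,d\lambda\leq C\,d(x,y)^{-\alpha},$$
with $C$ independent of $x$ and $y$. Now integrate against $\nu\times\nu$. For almost every $\lambda\in B$, the image of $\nu|_V$ under $H(\lambda,\cdot)$ has finite $\alpha$-energy, and so it vanishes on every set of dimension less than $\alpha$.

Countably many of these graphs cover all the nondegenerate critical triples $(\lambda,x,\tau)$ with $x\in A$. Hence almost every $\lambda$ has the following property: whenever $\dim E<\alpha$, for $\nu$-almost every $x$ the function $G(\lambda,x,\cdot)$ has no critical value in $E$. This proves the lemma.
\end{proof}

\subsection{The lower bound}\label{ss.lower}

\begin{proposition}\label{p.lower}
If $f\in\cH$, then $\dim(L\cap(-\infty,t))\geq2D(t)$ for every $t\in\R$.
\end{proposition}

We may assume that $D(t)>0$. Throughout this subsection we fix an ergodic measure $\mu$ on $K_t$ and a number $\alpha$ with $0<\alpha<h(\mu)/\chi(\mu)$, and we put
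$$X=\operatorname{supp}\mu,\qquad t_0=\max_XF\leq t.$$
It suffices to show that $\dim(L\cap(-\infty,t_0))\geq2\alpha$.

Let $\varepsilon>0$ be a small constant, to be chosen in the next lemma, and let $0<\delta\leq\varepsilon$. We say that $x\in X$ is \emph{$u$-flanked at scale $\delta$} if, on each side of $x$ in its unstable arc, there is a point of $X\cap W^u(x)$ whose distance from $x$ along the arc lies in $[\delta,\varepsilon]$. We define \emph{$s$-flanked} points in the same way using $W^s(x)$. For given $\delta$, both conditions are closed.

\begin{lemma}\label{l.slack}
If $\varepsilon$ is small enough, there is $c>0$ such that $F(x)\leq t_0-c\delta$ whenever $x$ is $u$-flanked or $s$-flanked at scale $\delta$.
\end{lemma}

\begin{proof}
Say that $x$ is $u$-flanked, by the points $y$ and $z$. Parametrize the unstable arc by arc length $v\mapsto\sigma(v)$, with $\sigma(0)=x$, and write $F(x)=f(\phi^{\tau_0}x)$ with $\tau_0\in[0,T]$. By (H1) and compactness, one of the two partial derivatives of $(v,\tau)\mapsto f(\phi^\tau\sigma(v))$ has modulus at least $2c$ at $(0,\tau_0)$, where $c>0$ is independent of $x$. By uniform continuity, for $\varepsilon$ small and independent of $x$, this derivative keeps its sign and has modulus at least $c$ on the square $|v|,|\tau-\tau_0|\leq\varepsilon$. Therefore $f\geq F(x)+c\delta$ at one of the four points
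$$\phi^{\tau_0}y,\quad\phi^{\tau_0}z,\quad\phi^{\tau_0+\varepsilon}x,\quad\phi^{\tau_0-\varepsilon}x.$$
These points lie on flow orbits through $X$, where $f\leq t_0$.
\end{proof}

\begin{lemma}\label{l.flanked}
For $\mu$-almost every $x$, there is $\delta>0$ such that $x$ is both $u$-flanked and $s$-flanked at scale $\delta$.
\end{lemma}

\begin{proof}
Let $\mu_x$ be the conditional measure of $\mu$ on $W^u(x)$, that is, given the past $(x_i)_{i\leq0}$. The function $I(x)=-\log\mu_x\{y:y_1=x_1\}$ has integral $h(\mu)>0$. By invariance and Birkhoff's theorem,
$$-\log\mu_x\{y:y_{[1,n]}=x_{[1,n]}\}=\sum_{j=0}^{n-1}I(\cR^jx)\longrightarrow\infty$$
almost everywhere. Thus almost every $\mu_x$ has no atoms. A subset of an arc has only countably many points which are isolated on at least one side. So $\mu$-almost every $x$ is accumulated from both sides by $X\cap W^u(x)$. The same argument for $\cR^{-1}$ applies to $W^s(x)$.
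\end{proof}

Fix $\delta>0$ such that the points which are both $u$-flanked and $s$-flanked at scale $\delta$ have positive measure. Given an integer $p\geq1$, choose a set $P$ of such points, with $\mu(P)>0$, on which the word $x_{[-p,p]}$ is constant. A \emph{loop} is a word $x_{[0,n-1]}$ such that $n>p$, $x\in P$ and $\cR^nx\in P$.

\begin{lemma}\label{l.loops}
If $p$ is large enough, then every bi-infinite concatenation $y$ of loops is admissible and satisfies $F(\cR^jy)<t_0$ for all $j\in\Z$.
\end{lemma}

\begin{proof}
Consider one of the loops forming $y$. After shifting $y$, we may assume that it is $y_{[0,n-1]}=x_{[0,n-1]}$, with $x,\cR^nx\in P$. All loops have the same first $p+1$ letters and the same last $p$ letters, namely those prescribed by $P$. Hence
$$y_{[-p,n+p]}=x_{[-p,n+p]}.$$
As this holds for each loop, $y$ is admissible.

Let $0\leq j<n$ and put $a=\rho(x_{[0,j]})+\rho(x_{[j,n]})$. Push the two stable flanking points of $x$ forward by $\cR^j$, and pull the two unstable flanking points of $\cR^nx$ back by $\cR^{j-n}$. The resulting points lie in $X$, within distance $\varepsilon$ of $\cR^jx$ along the arcs. By \eqref{e.contract}, $\cR^jx$ is thus $s$-flanked at a scale $\asymp\delta\rho(x_{[0,j]})$ and $u$-flanked at a scale $\asymp\delta\rho(x_{[j,n]})$. Lemma \ref{l.slack} gives
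$$F(\cR^jx)\leq t_0-c_1\delta a.$$
On the other hand, $F$ is Lipschitz, so (a) and (b) give
$$|F(\cR^jy)-F(\cR^jx)|\leq C_1\big(\rho(x_{[-p,j]})+\rho(x_{[j,n+p]})\big)\leq C_1\theta^pa.$$
The constants $c_1,C_1>0$ are independent of $p$, $j$ and the loop. It suffices to take $p$ with $C_1\theta^p<c_1\delta$.
\end{proof}

We now fix such a $p$ and the corresponding set $P$.

\begin{lemma}\label{l.many}
There is a finite set $\cB$ of loops of equal length such that $\dim A(\cB,b_0)\geq2\alpha$ for every loop $b_0$.
\end{lemma}

\begin{proof}
Take $\beta$ with $\alpha<\beta<h(\mu)/\chi(\mu)$. By the Shannon--McMillan--Breiman and Birkhoff theorems, for almost every $x$ the inequality $\mu([w])\leq\rho(w)^\beta$ holds for $w=x_{[0,n-1]}$ and all large $n$. By Poincar\'e recurrence, almost every $x\in P$ therefore lies in $[b]$ for infinitely many loops $b$ with $\mu([b])\leq\rho(b)^\beta$. Since $\mu(P)>0$, the Borel--Cantelli lemma shows that the sum of $\rho(b)^\beta$ over all loops is infinite.

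For a loop of length $n$ we have $\rho(b)^\beta\leq\theta^{(\beta-\alpha)n}\rho(b)^\alpha$. So the sums of $\rho(b)^\alpha$ over the loops of length $n$ are unbounded in $n$. In particular, for some $n$, the set $\cB$ of loops of length $n$ satisfies $\sum_{b\in\cB}(\kappa\rho(b))^\alpha\geq1$.

Define a probability measure on $A=A(\cB,b_0)$ by choosing the blocks $b_i$, $i\neq0$, independently, each $b\in\cB$ having probability at most $(\kappa\rho(b))^\alpha$. By (a), a given string $w$ of consecutive blocks has probability at most $\rho(w)^\alpha$. By (b), all points of $A$ in a ball of small radius $\eta$ share the strings $b_{-i}\dots b_{-1}$ and $b_1\dots b_j$, for some $i,j$ such that both strings have $\rho=O(\eta)$. The implied constant depends on $\cB$ and $b_0$, but not on the ball. So the ball has measure $O(\eta^{2\alpha})$, and $\dim A\geq2\alpha$ by the mass distribution principle.
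\end{proof}

\begin{proof}[Proof of Proposition \ref{p.lower}]
Let $\cB$ be given by Lemma \ref{l.many}, and let $Y$ be the compact invariant set of all bi-infinite concatenations of words of $\cB$, with arbitrary origin. By Lemma \ref{l.loops}, $t_1:=\max_YF<t_0$.

Choose $z\in X$ with $F(z)=t_0$, and $q\geq1$ so large that $F>t_1$ on the cylinder $\{y\in K:y_{[-q,q]}=z_{[-q,q]}\}$. This cylinder has positive measure. By ergodicity, almost every point of $P$ visits it, and returns to $P$, at arbitrarily large times. Hence some loop $b_0$ contains the word $z_{[-q,q]}$. Consider the test set $A=A(\cB,b_0)$ and a point $x=\dots b_{-1}b_0b_1\dots\in A$.

We have $m(x)>t_1$ by the choice of $b_0$, while $\cR^jx$ approaches $Y$ as $j\to\pm\infty$. So the supremum defining $m(x)$ is attained. It follows that $m(x)$ is a critical value of $\tau\mapsto f(\phi^\tau x)$ and, by Lemma \ref{l.loops}, that $m(x)<t_0$.

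Moreover, $m(x)$ is a Lagrange value. Indeed, put $w_i=b_{-i}\dots b_0\dots b_i$ and
$$x'=\dots b_{-2}b_{-1}\,w_1w_2w_3\dots,$$
which is admissible by Lemma \ref{l.loops}. Let $y=\lim\cR^{n_l}x'$ with $n_l\to+\infty$. If the distance from $n_l$ to the nearest central block $b_0$ is bounded along a subsequence, then $y$ lies on the orbit of $x$. Otherwise $y\in Y$. Every point of the orbit of $x$ arises as such a limit, and $F\leq t_1<m(x)$ on $Y$. Hence $\ell(x')=m(x)$.

We have shown that $m(A)\subset L\cap(-\infty,t_0)$ and that (H2) applies to $E=m(A)$. Together with Lemma \ref{l.many}, this gives
$$\dim(L\cap(-\infty,t))\geq\dim m(A)\geq\dim A\geq2\alpha.$$
Taking the supremum over $\alpha$ and $\mu$ proves the proposition.
\end{proof}

\subsection{End of the proof of Theorems \ref{t.B} and \ref{t.A}}

By Lemmas \ref{l.H1} and \ref{l.H2}, $f_\lambda\in\cH$ for almost every $\lambda$. For such a function and any $t\in\R$, Proposition \ref{p.lower}, Remark \ref{r.LM} and Proposition \ref{p.upper} give
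\begin{align*}
2D(t)&\leq\dim(L\cap(-\infty,t))\leq\dim(M\cap(-\infty,t))\\
&\leq\lim_{t'\downarrow t}\dim(M\cap(-\infty,t'))\leq2D(t).
\end{align*}
So all these numbers are equal, and $t\mapsto\dim(M\cap(-\infty,t))$ is continuous from the right. It is continuous from the left because the Hausdorff dimension of a countable union is the supremum of the dimensions. This proves Theorem \ref{t.B}.

Finally, let $f_0\in C^s(S_gN,\R)$ with $s\geq2$. Since $\psi$ is $C^\infty$ and compactly supported, $f_\lambda\to f_0$ in $C^s$ as $\lambda\to0$, even in the Whitney topology. Theorem \ref{t.B} applies to arbitrarily small $\lambda$, and Theorem \ref{t.A} follows. \qed

\begin{thebibliography}{CMM}

\bibitem[Bo]{Bo} R. Bowen, \emph{One-dimensional hyperbolic sets for flows}, J. Differential Equations 12 (1972), 173--179.

\bibitem[CMM]{CMM} A. Cerqueira, C. Matheus and C. G. Moreira, \emph{Continuity of Hausdorff dimension across generic dynamical Lagrange and Markov spectra}, J. Mod. Dyn. 12 (2018), 151--174; arXiv:1602.04649.

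\bibitem[CMR]{CMR} A. Cerqueira, C. G. Moreira and S. Roma\~na, \emph{Continuity of Hausdorff dimension across generic dynamical Lagrange and Markov spectra II}, Ergodic Theory Dynam. Systems 42 (2022); arXiv:1711.03851.

\bibitem[HK]{HK} B. Hunt and V. Kaloshin, \emph{How projections affect the dimension spectrum of fractal measures}, Nonlinearity 10 (1997), 1031--1046.

\bibitem[Kat]{Kat} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES 51 (1980), 137--173.

\bibitem[Kau]{Kau} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika 15 (1968), 153--155.

\bibitem[KT]{KT} W. Klingenberg and F. Takens, \emph{Generic properties of geodesic flows}, Math. Ann. 197 (1972), 323--334.

\bibitem[LMV]{LMV} D. Lima, C. G. Moreira and C. Villamil, \emph{Continuity of fractal dimensions in conservative generic Markov and Lagrange dynamical spectra}, arXiv:2305.07819.

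\bibitem[Ma]{Ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem[MM]{MM} H. McCluskey and A. Manning, \emph{Hausdorff dimension for horseshoes}, Ergodic Theory Dynam. Systems 3 (1983), 251--260.

\bibitem[Mo1]{Mo1} C. G. Moreira, \emph{Geometric properties of the Markov and Lagrange spectra}, Ann. of Math. 188 (2018), 145--170.

\bibitem[Mo2]{Mo2} C. G. Moreira, \emph{Geometric properties of images of cartesian products of regular Cantor sets by differentiable real maps}, Math. Z. 303 (2023).

\bibitem[MR1]{MR1} C. G. Moreira and S. Roma\~na, \emph{On the Lagrange and Markov dynamical spectra}, Ergodic Theory Dynam. Systems 37 (2017), 1570--1591.

\bibitem[MR2]{MR2} C. G. Moreira and S. Roma\~na, \emph{On the Lagrange and Markov dynamical spectra for geodesic flows in surfaces with negative curvature}, arXiv:1505.05178.

\bibitem[MY]{MY} C. G. Moreira and J.-C. Yoccoz, \emph{Tangences homoclines stables pour des ensembles hyperboliques de grande dimension fractale}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010), 1--68.

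\bibitem[PT]{PT} J. Palis and F. Takens, \emph{Hyperbolicity and sensitive chaotic dynamics at homoclinic bifurcations}, Cambridge University Press, 1993.

\bibitem[PS]{PS} Y. Peres and W. Schlag, \emph{Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions}, Duke Math. J. 102 (2000), 193--251.

\bibitem[SY]{SY} T. Sauer and J. Yorke, \emph{Are the dimensions of a set and its image equal under typical smooth functions?}, Ergodic Theory Dynam. Systems 17 (1997), 941--956.

\bibitem[W]{W} P. Walters, \emph{An introduction to ergodic theory}, Springer, 1982.

\end{thebibliography}

\end{document}
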